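\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\widetilde Q}

\begin{document}
\title{Classical solutions of a three waves kinetic equation with a
condensate, by a maximum principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}: Escobedo proved that the kinetic system for three waves
interactions with a condensate has local classical solutions, with a
Rayleigh--Jeans singularity at the origin and a growing condensate. We give a
short, self-contained proof. It rests on a maximum principle for the derivative
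of $XF$, where $F$ is the wave spectrum, with a power of $X$ as barrier. It uses
no fundamental solution, Mellin transform or smallness condition, and applies to
a larger class of initial data.

\section{Introduction and main result.}

Once a condensate has formed, the isotropic wave turbulence theory of the cubic
Schr\"odinger equation in dimension three has two unknowns: the density
$n(\tau)$ of the condensate, and the density $\sqrt XF(\tau,X)$ of the waves of
energy $X>0$ (cf.\ \cite{DNPZ,S}). If one retains only the collisions in which
the condensate takes part, they satisfy
\begin{align}
&\frac{\partial F}{\partial\tau}(\tau,X)=n(\tau)\,\Q(F(\tau),F(\tau))(X),
\label{eqF}\\
&n'(\tau)=-n(\tau)\int_0^\infty\Q(F(\tau),F(\tau))(X)\sqrt X\,dX,\label{eqn}
\end{align}
where
\begin{align}
&\Q(f,f)(X)=X^{-1/2}\Big(\int_0^X\kappa(Y,X-Y)\,dY
-2\int_0^\infty\kappa(X,Y)\,dY\Big),\label{Q}\\
&\kappa(x,y)=f(x)f(y)-f(x+y)\big(f(x)+f(y)\big).\nonumber
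\end{align}
In the time variable $t=\int_0^\tau n(\sigma)d\sigma$, the function
$f(t)=F(\tau)$ solves the closed equation
\begin{equation}\label{eqf}
\frac{\partial f}{\partial t}=\Q(f,f).
\end{equation}

Kierkels and Vel\'azquez \cite{KV} constructed global measure valued solutions
of (\ref{eqf}). The evolution of $n$, however, is governed by the pointwise
behavior of $F$ at the origin. Spohn \cite[Proposition 2]{S} showed that a
singularity $\lambda/X$, like that of the Rayleigh--Jeans equilibria, carries a
flux of waves to the condensate proportional to $\lambda^2$. Escobedo
\cite[Theorem 1.1]{E} then proved that solutions with such a singularity exist
for a short time. His proof, the only one known to us, linearizes (\ref{eqf})
around $1/X$. It uses the fundamental solution of the linearized equation,
computed by Mellin transform in \cite{E1} and studied further in \cite{E2}. It
derives a regularizing estimate from series expansions of that solution, and
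concludes with two nested fixed point arguments. Our purpose is to give an
elementary proof of Escobedo's theorem.

Fix $r\in(0,1/2)$ and $q\ge2$. The initial data are $\varphi(X)/X$, where
$\varphi\in C^1(0,\infty)$ and
\begin{equation}\label{data}
\begin{aligned}
&\varphi(X)\to1,\quad\varphi'(X)=O(X^{r-1})&&\text{as }X\to0,\\
&\varphi(X)\to0,\quad\varphi'(X)=o(X^{-q-1})&&\text{as }X\to\infty.
\end{aligned}
\end{equation}

\begin{theo}\label{T1}
Let $\varphi$ satisfy (\ref{data}) and let $n_0>0$. There exist $T>0$,
$\lambda\in C([0,T])$ and a function $F$, with $F$ and $F_\tau$ continuous on
$[0,T]\times(0,\infty)$, such that
\begin{align}
&F(0,X)=\frac{\varphi(X)}X,\qquad\lambda(0)=1,\qquad
\lambda\ge\frac12\ \text{ on }[0,T],\label{init}\\
&\sup_{0\le\tau\le T,\ X>0}(X^{-r}+X^q)
\big|XF(\tau,X)-\lambda(\tau)\varphi(X)\big|<\infty,\label{asym}\\
&\sup_{0\le\tau\le T,\ X>0}(X^{\frac12-r}+X^q)\big|XF_\tau(\tau,X)\big|<\infty.
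\label{Ftau}
\end{align}
With
\begin{equation}\label{n}
n(\tau)=n_0\exp\Big(\frac{\pi^2}6\int_0^\tau\lambda^2(s)\,ds\Big),
\end{equation}
equations (\ref{eqF}) and (\ref{eqn}) hold at every point, and their integrals
converge absolutely. Moreover, for all $\tau\in[0,T]$,
\begin{equation}\label{cons}
\frac d{d\tau}\Big(n(\tau)+\int_0^\infty F(\tau,X)X^{1/2}dX\Big)=0,\qquad
\frac d{d\tau}\int_0^\infty F(\tau,X)X^{3/2}dX=0.
\end{equation}
\end{theo}

By (\ref{asym}), $X(F-\lambda/X)\to0$ as $X\to0$. By (\ref{Ftau}), $F_\tau$
belongs to $L^\infty((0,T);L^1((0,\infty);XdX))$, and so (\ref{eqF}) also holds
in that space. The data of \cite{E} are $C^2$ functions equal to $1$ on
$(0,R/2)$ and to $0$ on $(R,\infty)$. They satisfy (\ref{data}) for every $R$,
$r$ and $q$. Since (\ref{asym}) becomes stronger as $r$ and $q$ increase,
Theorem \ref{T1} covers the whole range $r\in[0,1/2)$, $q\in[0,3)$ of
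\cite[Theorem 1.1]{E}. Two slips in the printed form of that theorem are
corrected here; see Remark \ref{R1}.

The idea of the proof is the following. The function $V=Xf$ solves a nonlocal
diffusion equation whose jump kernel is $f$ itself. Near the origin this kernel
is close to $V(t,0)/X$, which is convex and decreasing. For such a kernel the
equation for $\partial_XV$ has a comparison principle. By scaling, the
corresponding operator sends $X^r$ to a positive multiple of $X^{r-1/2}$, a
\emph{decreasing} function because $r<1/2$. Hence $X^{r-1}$ is a strict barrier
for $\partial_XV$, and the strictness absorbs the rest of the kernel. The
resulting bound gives compactness, and also shows that $\lambda=V(t,0)$ exists.
No separate equation for $\lambda$ has to be solved.

The unknown $Xf$ and the linearized form of (\ref{diff}) below come from
\cite{E1,E}. Arguments at the first contact with a barrier are classical; for a
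nonlocal equation compare \cite{KNV}. The sign property in Lemma \ref{L2} is
what probabilists call stochastic monotonicity (cf.\ \cite{Si}). The computation
of the flux adapts a rearrangement of \cite{S}. No result of these papers is
used in the proofs.

\subsection{Functional setting}
Let
\[
\omega(X)=\min(X^{r-1},X^{-q-1}),\qquad\|w\|=\sup_{X>0}\frac{|w(X)|}{\omega(X)}.
\]
Denote by $E$ the space of locally Lipschitz functions $V$ on $(0,\infty)$ that
tend to zero at infinity and satisfy $\|V'\|<\infty$ (we set $V'=0$ where it
does not exist). Every $V\in E$ extends continuously to $X=0$, and
\begin{equation}\label{Vb}
|V(X)-V(0)|\le\frac{\|V'\|}rX^r,\qquad|V(X)|\le C\|V'\|\min(1,X^{-q}).
\end{equation}
Unless otherwise stated, constants depend only on $r$ and $q$. For functions
$w$ and $k$ on $(0,\infty)$ define
\begin{align*}
&G_k(X,a)=\begin{cases}
-\int_0^a\big(k(X-Z)-k(X+Z)\big)dZ,&0<a<X,\\[3pt]
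\int_{a-X}^{a+X}k(Z)\,dZ,&a>X,
\end{cases}\\
&I(w,k)(X)=\int_0^\infty w(a)G_k(X,a)\,da,\qquad B(w,k)=2X^{-1/2}I(w,k),
\end{align*}
and let $k_\e(Z)=Z^{\e-1}$. Two identities are checked in the Appendix. If
$V\in E$, $0\le\e\le1/2$ and $k=k_\e V$, then
\begin{equation}\label{diff}
I(V',k)(X)=\int_0^\infty\big(V(Y)-V(X)\big)\big(k(|X-Y|)-k(X+Y)\big)dY.
\end{equation}
If $V\in E$ and $f=V/X=k_0V$, then
\begin{equation}\label{QB}
X\Q(f,f)=B(V',k_0V).
\end{equation}
Equation (\ref{eqf}) therefore reads
\begin{equation}\label{eqV}
\partial_tV=B(\partial_XV,k_0V).
\end{equation}

\begin{theo}\label{T2}
Let $\varphi$ satisfy (\ref{data}). There exist $T^*>0$, $M>0$ and
$V\in C([0,T^*]\times[0,\infty))$ such that $V(0,\cdot)=\varphi$ and, for all
$t\in[0,T^*]$,
\[
V(t,\cdot)\in E,\qquad\|\partial_XV(t,\cdot)\|\le M,\qquad V(t,0)\ge1/2.
\]
The derivative $\partial_tV$ exists and is continuous on
$[0,T^*]\times(0,\infty)$, equation (\ref{eqV}) holds at every point of that
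set, and $|\partial_tV|\le CM^2\min(X^{r-1/2},X^{-q})$.
\end{theo}

\begin{rem}[{\bf On the statement in \cite{E}}]\label{R1}
(i) In \cite[Theorem 1.1]{E} the weight $X^{-r}+X^q$ is printed in front of
$|F-\lambda/X|$. That supremum is infinite already at $\tau=0$ when $q>1$, since
$F(0,X)=0$ for large $X$. The solution constructed there is
$F=(\lambda\varphi+g)/X$ with $(X^{-r}+X^q)|g|$ bounded
(cf.\ \cite[Theorem 1.2]{E}). This is the estimate (\ref{asym}).

(ii) The constant in (\ref{n}) is printed in \cite{E} as $\pi^2/3$. That is the
constant of \cite{S}, where the quadratic part of the collision operator is
$2\Q$. For the operator (\ref{Q}), which is the one of \cite{E}, equation
(\ref{eqn}) forces the value $\pi^2/6$, by Proposition \ref{P3}. As a check,
take $f=X^{-1}\1_{X<1}$. Then $\kappa=1/(xy)$ if $x,y<1<x+y$, and $\kappa=0$
almost everywhere else. The flux is
$\iint\kappa=-\int_0^1x^{-1}\log(1-x)\,dx=\pi^2/6$.
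\end{rem}

\begin{rem}[{\bf On the initial data and on regularity}]
The function $\varphi$ need not be monotone, compactly supported, or constant
near the origin, and $R$ need not be large. The solution obtained is locally
Lipschitz in $X$. As in \cite[Theorem 1.1]{E}, neither uniqueness nor global
existence is asserted.
\end{rem}

{\bf Plan of the paper.} Section \ref{S2} bounds $B$ and its derivative, and
Section \ref{S3} contains the maximum principle. Theorem \ref{T2} is proved in
Section \ref{S4} and Theorem \ref{T1} in Section \ref{S5}. The Appendix verifies
(\ref{diff}) and (\ref{QB}).

\section{Estimates of the operator $B$.}\label{S2}

When $k$ is integrable near the origin, put
\begin{align*}
J(w,k)(X)&=\int_0^\infty w(a)\big(k(X+a)+k(|X-a|)\big)da
-2w(X)\int_0^Xk-2k(X)\int_0^Xw,\\
D(w,k)&=2X^{-1/2}J(w,k)-X^{-3/2}I(w,k).
\end{align*}

\begin{lem}\label{L1}
Let $m\ge0$, $\mu(X)=\min(1,X^{-m})$ and $0\le\alpha\le1/2$. Suppose that
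$|w|\le X^{r-1}\mu$ and $|k|\le X^{\alpha-1}\mu$. Then, with $C=C(r,m)$,
\begin{align}
|I(w,k)|&\le CX^{r+\alpha}\mu,\label{Ib}\\
|D(w,k)|&\le C\alpha^{-1}X^{r+\alpha-3/2}\mu\qquad\text{if }\alpha>0.\label{Db}
\end{align}
If moreover $\alpha>0$, $k$ is continuous on $(0,\infty)$ and $w$ is continuous
on $[b,\infty)$ for some $b>0$, then $B(w,k)\in C^1([b,\infty))$ and its
derivative is $D(w,k)$.
\end{lem}

\begin{proof}
We have $|G_k(X,a)|\le\int_{|X-a|}^{X+a}|k|$. Thus $I$ and $J$ only involve
products $w(a)k(Z)$ with $a+Z\ge X$, and for these
$\mu(a)\mu(Z)\le\mu(X/2)\le2^m\mu(X)$. We may then suppose that $m=0$ and, by
scaling, that $X=1$. Since $r<1/2$,
\begin{align}
|I(w,k)(1)|&\le\int_0^\infty a^{r-1}\int_{|1-a|}^{1+a}(Z^{-1}+Z^{-1/2})\,dZ\,da
<\infty,\label{dom}\\
|J(w,k)(1)|&\le2\int_0^\infty a^{r-1}|1-a|^{\alpha-1}da+\frac2\alpha+\frac2r
\le\frac C\alpha.\nonumber
\end{align}
This proves (\ref{Ib}) and (\ref{Db}).

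For $\alpha>0$, extend $K(X)=\int_0^Xk$ to an odd function. Then
\begin{equation}\label{GK}
G_k(X,a)=K(X+a)+K(X-a)-2K(X)\1_{a<X},
\end{equation}
and Fubini's Theorem gives $I(w,k)(X)=\int_0^XJ(w,k)$. It remains to see that
the first integral in $J$ is continuous near any $X_0>0$. The contributions of
$a<X_0/2$ and $a>2X_0$ are continuous by dominated convergence. The remaining
one is a convolution of a bounded, compactly supported function with a locally
integrable one, so it is continuous too.
\end{proof}

Note that $\omega=X^{r-1}\mu$ when $m=q+r$. With this $m$, and for $V\in E$,
$\e\ge0$ and $0<\eta\le1$, the bound (\ref{Vb}) gives
\begin{equation}\label{split}
\begin{aligned}
|k_\e V|(Z)&\le C\|V'\|\,Z^{\e-1}\mu(Z)&&\text{if }Z<\eta,\\
|k_\e V|(Z)&\le C\eta^{-r}\|V'\|\,Z^{r+\e-1}\mu(Z)&&\text{if }Z\ge\eta.
\end{aligned}
\end{equation}

\begin{cor}\label{C1}
If $V\in E$, $\|w\|<\infty$ and $0\le\e\le\frac12-r$, then
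\begin{align}
|B(w,k_\e V)|&\le C_0\|w\|\,\|V'\|\min(X^{r-1/2},X^{-q}),\label{Bb}\\
|D(w,k_\e V)|&\le C\e^{-1}\|w\|\,\|V'\|\,X^{\e-1/2}(1+X^r)\,\omega
\qquad\text{if }\e>0.\label{Db2}
\end{align}
\end{cor}

\begin{proof}
Split $k_\e V$ as in (\ref{split}) with $\eta=1$. Apply Lemma \ref{L1} to the
first part with $\alpha=\e$, and to the second with $\alpha=r+\e$.
\end{proof}

\section{The maximum principle.}\label{S3}

We first treat the kernels $k_\e$, with the barrier $w_*(X)=X^{r-1}$. The
constants in this section are independent of $\e$.

\begin{lem}\label{L2}
There exist $\e_0\in(0,\frac12-r)$ and $c>0$ with the following property. If
$0<\e\le\e_0$, $|w|\le w_*$ on $(0,\infty)$ and $w(X)=w_*(X)$ at some point $X$,
then
\[
D(w,k_\e)(X)\le-c\,X^{r+\e-3/2}.
\]
\end{lem}

\begin{proof}
Write $k=k_\e$ and $G=G_k$. By (\ref{GK}), for $a\ne X$,
\[
\partial_XG(X,a)=k(X+a)+k(|X-a|)-2k(X)\1_{a<X}.
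\]
The function $v=w_*-w$ is nonnegative and vanishes at $X$. Therefore
\[
D(v,k)(X)=X^{-3/2}\int_0^\infty v(a)\big(2X\partial_XG-G\big)(X,a)\,da.
\]
If $a<X$, then $\partial_XG\ge0$ because $k$ is convex, and $G\le0$ because $k$
is decreasing. If $a>X$, then $G\le2Xk(a-X)\le2X\partial_XG$ because $k$ is
decreasing and positive. Hence $D(v,k)(X)\ge0$, that is,
\[
D(w,k_\e)(X)\le D(w_*,k_\e)(X).
\]
By scaling, $I(w_*,k_\e)=\gamma_\e X^{r+\e}$ for a constant $\gamma_\e$.
Differentiating $B(w_*,k_\e)$ gives
\[
D(w_*,k_\e)(X)=-(1-2r-2\e)\,\gamma_\e\,X^{r+\e-3/2}.
\]
By (\ref{dom}) and dominated convergence, $\gamma_\e\to\gamma_0$ as $\e\to0$,
where
\begin{align*}
\gamma_0&=\int_1^\infty a^{r-1}\log\frac{a+1}{a-1}\,da
+\int_0^1a^{r-1}\log(1-a^2)\,da\\
&=\int_0^1\Big(a^{-r-1}\log\frac{1+a}{1-a}-a^{r-1}\log\frac1{1-a^2}\Big)da.
\end{align*}
The last integrand is positive, so $\gamma_0>0$. The Lemma follows with
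$c=(1-2r)\gamma_0/2$ and $\e_0$ small.
\end{proof}

\begin{prop}\label{P1}
For every $M>0$ there exists $L>0$ with the following property. Let
$0<\e\le\e_0$, and let $V\in E$ satisfy $\|V'\|\le M$ and $V(0)\ge1/2$. If
$|w|\le\omega$ on $(0,\infty)$ and $w(X)=\omega(X)$ at some point $X$, then
\[
D(w,k_\e V)(X)\le L\,\omega(X).
\]
\end{prop}

\begin{proof}
{\it The region where $X$ is small.} Write $k_\e V=V(0)k_\e+h$. By (\ref{Vb}),
$|h(Z)|\le(M/r)Z^{r+\e-1}$ for all $Z>0$. If $X\le1$, then $w$ satisfies the
hypotheses of Lemma \ref{L2}. We apply that Lemma to the first term, and
(\ref{Db}) with $m=0$, $\alpha=r+\e$ to the second:
\[
D(w,k_\e V)(X)\le X^{r+\e-3/2}\Big(-\frac c2+CMX^r\Big).
\]
Choose $\delta\in(0,1)$ such that $CM\delta^r\le c/2$ and $M\delta^r/r\le1/2$.
Then $D(w,k_\e V)(X)\le0$ if $X\le\delta$. Also $V\ge0$ on $[0,\delta]$, by
(\ref{Vb}).

{\it The region $X>\delta$.} Constants may now depend on $M$ and $\delta$. Write
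$k_\e V=h_1+h_2$, where $h_1$ is the restriction of $k_\e V$ to $(0,\delta/2)$.
By (\ref{split}) with $\eta=\delta/2$ and Lemma \ref{L1},
\[
|D(w,h_2)(X)|+X^{-3/2}|I(w,h_1)(X)|
\le C\big(X^{r+\e-1/2}+X^{\e-1/2}\big)\omega(X)\le C\omega(X).
\]
The only term left is $2X^{-1/2}J(w,h_1)(X)$. Since $h_1$ vanishes beyond
$\delta/2<X/2$,
\[
J(w,h_1)(X)=\int_0^{\delta/2}h_1(Z)\big(w(X+Z)+w(X-Z)-2w(X)\big)dZ.
\]
The function $\omega$ is decreasing and $X^{q+1}\omega$ is nondecreasing. So,
for $0<Z<X/2$,
\begin{align*}
w(X+Z)+w(X-Z)-2w(X)&\le\omega(X-Z)-\omega(X)\\
&\le\big((1-Z/X)^{-q-1}-1\big)\omega(X)\le C\frac ZX\,\omega(X).
\end{align*}
As $0\le h_1(Z)\le C/Z$, we obtain $J(w,h_1)(X)\le C\omega(X)$, and the
Proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T2}.}\label{S4}

\subsection{A regularized problem.}
For $0<\e\le\e_0$, let $E_\e$ be the space of functions $w$ that vanish on
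$(0,\e)$, are continuous on $[\e,\infty)$, and satisfy $w/\omega\to0$ at
infinity. It is a Banach space for $\|\cdot\|$, and the supremum in the norm is
attained. Consider in $E_\e$ the problem
\begin{equation}\label{reg}
\frac{dw}{dt}=\1_{X\ge\e}\,D(w,k_\e V),\qquad V(t,X)=-\int_X^\infty w(t,a)\,da,
\qquad w(0)=\1_{X\ge\e}\,\varphi'.
\end{equation}
By Lemma \ref{L1}, (\ref{Db2}) and $r+\e<1/2$, the right hand side is a
continuous quadratic map from $E_\e$ to itself. The Picard--Lindel\"of Theorem
gives a $C^1$ solution, which exists as long as its norm stays bounded. Now
$D(w,k_\e V)$ is the derivative of $B(w,k_\e V)$, and the latter tends to zero
at infinity by (\ref{Bb}). Integrating (\ref{reg}) over $(X,\infty)$ we get
\begin{equation}\label{regV}
\partial_tV=B(\partial_XV,k_\e V),\qquad V(0,X)=\varphi(X),\qquad
\text{for }X\ge\e.
\end{equation}

\begin{prop}\label{P2}
There exist $M>0$ and $T^*>0$ such that, for all small $\e$, the solution of
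(\ref{reg}) exists on $[0,T^*]$ and satisfies $\|w(t)\|\le M$ and
$V(t,0)\ge1/2$ there.
\end{prop}

\begin{proof}
Let $M=\|\varphi'\|+2$, and let $L$ be given by Proposition \ref{P1}. Choose
$b>0$ and then $T^*>0$ such that
\[
\frac Mr\,b^r\le\frac18,\qquad C_0M^2b^{r-1/2}\,T^*\le\frac14,\qquad
(LM+1)T^*\le1.
\]
Let $\e\le\min(\e_0,b)$ and $N(t)=M-1+(LM+1)t$, so that $N\le M$ on $[0,T^*]$.

Suppose that $\|w\|\le M$ on an interval $[0,t]\subset[0,T^*]$. By (\ref{Vb}),
(\ref{regV}) and (\ref{Bb}),
\begin{equation}\label{low}
|V(t,0)-1|\le|V(t,0)-V(t,b)|+|V(t,b)-\varphi(b)|+|\varphi(b)-1|
\le\frac18+\frac14+\frac18.
\end{equation}
It is therefore enough to prove that $\|w(t)\|<N(t)$ for all $t\le T^*$ in the
interval of existence. This holds at $t=0$. If it fails, let $t_0>0$ be the
first time at which $\|w(t_0)\|=N(t_0)$. There are a point $X\ge\e$ and a sign
$\sigma=\pm1$ such that
\[
\sigma w(t_0,X)=N(t_0)\omega(X),\qquad\sigma w(t,X)<N(t)\omega(X)
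\quad\text{for }t<t_0.
\]
Hence $\sigma\partial_tw(t_0,X)\ge(LM+1)\omega(X)$. On the other hand
$V(t_0,0)\ge1/2$ by (\ref{low}), so Proposition \ref{P1} applies to $V(t_0)$ and
$\sigma w(t_0)/N(t_0)$. It gives
$\sigma\partial_tw(t_0,X)\le LN(t_0)\omega(X)\le LM\omega(X)$, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}.}
Denote by $V_\e$ the function $V$ of (\ref{reg}). By Proposition \ref{P2},
(\ref{regV}) and (\ref{Bb}),
\[
|\partial_XV_\e|\le M\omega,\qquad
|\partial_tV_\e|\le C_0M^2X^{r-1/2}\quad\text{for }X\ge\e.
\]
By the Arzel\`a--Ascoli Theorem, $V_\e$ converges along a sequence $\e\to0$ to
a function $V$, locally uniformly on $[0,T^*]\times(0,\infty)$. By (\ref{Vb})
the convergence is uniform on $[0,T^*]\times[0,\infty)$. Thus $V$ is continuous
on this set, $V(0,\cdot)=\varphi$, $V(t,0)\ge1/2$, and $V(t,\cdot)\in E$ with
$\|\partial_XV(t,\cdot)\|\le M$.

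To pass to the limit in the equation, write the right hand side of (\ref{diff})
as
\begin{equation}\label{diff2}
\int_{-X}^\infty\big(V(X+Z)-V(X)\big)k(|Z|)\,dZ
-\int_X^\infty\big(V(Z-X)-V(X)\big)k(Z)\,dZ.
\end{equation}
Let $X$ stay in a compact subset of $(0,\infty)$. For the pairs
$(V_\e,k_\e V_\e)$ and $(V,k_0V)$ in place of $(V,k)$, we have, uniformly in $t$
and $\e$,
\[
|V(X+Z)-V(X)|\le C\min(1,|Z|),\qquad|k(Z)|\le C\min(Z^{-1},Z^{-2}).
\]
Both integrands in (\ref{diff2}) are then bounded by $C\min(1,Z^{-2})$. By
dominated convergence, $B(\partial_XV,k_0V)$ is continuous on
$[0,T^*]\times(0,\infty)$, and the time integral of (\ref{regV}) converges to
\[
V(t,X)=\varphi(X)+\int_0^tB(\partial_XV,k_0V)(s,X)\,ds.
\]
This proves (\ref{eqV}) and the continuity of $\partial_tV$. The bound on
$\partial_tV$ is (\ref{Bb}) with $\e=0$.\qed

\section{Proof of Theorem \ref{T1}.}\label{S5}

\begin{prop}\label{P3}
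If $V\in E$ and $f=V/X$, then the following integrals converge absolutely, and
\[
\int_0^\infty\Q(f,f)X^{1/2}dX=-\frac{\pi^2}6V(0)^2,\qquad
\int_0^\infty\Q(f,f)X^{3/2}dX=0.
\]
\end{prop}

\begin{proof}
Substituting $V=Xf$ shows that
\begin{equation}\label{id1}
(x+y)\kappa(x,y)=f(y)\big(V(x)-V(x+y)\big)+f(x)\big(V(y)-V(x+y)\big).
\end{equation}
We bound $|V(x)-V(x+y)|$ by $\int_x^{x+y}|V'(a)|da$. For $x<a<x+y$ we have
$(x+y)^{-1}\le a^{-r/2}y^{r/2-1}$. For given $a$ and $y$, such $x$ fill an
interval of length at most $y$. Hence, integrating over $(0,\infty)^2$,
\[
\iint(1+x+y)|\kappa|\,dx\,dy
\le2\iint\big(1+a^{-r/2}y^{r/2-1}\big)|V'(a)|\,|V(y)|\,da\,dy<\infty.
\]
Fubini's Theorem may then be applied to (\ref{Q}). As $\kappa$ is symmetric, it
gives
\[
\int_0^\infty\Q(f,f)X^{1/2}dX=-\iint\kappa,\qquad
\int_0^\infty\Q(f,f)X^{3/2}dX=\iint(x+y-2x)\kappa=0.
\]
For $\eta>0$, each of the three terms of $\kappa$ is integrable on
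$(\eta,\infty)^2$. Taking $x+y$ as a new variable in the two negative terms,
they become the integrals of $-f(x)f(y)$ over $\{x>\eta,\ y>x+\eta\}$ and
$\{y>\eta,\ x>y+\eta\}$. So only a strip around the diagonal remains:
\[
\iint_{x,y>\eta}\kappa=2\int_\eta^\infty\!\int_x^{x+\eta}f(x)f(y)\,dy\,dx
=2\int_1^\infty\!\int_x^{x+1}\frac{V(\eta x)V(\eta y)}{xy}\,dy\,dx.
\]
Letting $\eta\to0$, dominated convergence yields
\[
\iint\kappa=2V(0)^2\int_1^\infty\log\Big(1+\frac1x\Big)\frac{dx}x
=\frac{\pi^2}6V(0)^2.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}.}
Let $V$ be given by Theorem \ref{T2}, and put
\[
\nu(t)=n_0+\frac{\pi^2}6\int_0^tV(s,0)^2ds,\qquad
\tau(t)=\int_0^t\frac{ds}{\nu(s)},\qquad T=\tau(T^*).
\]
The map $t\mapsto\tau$ is a $C^1$ diffeomorphism from $[0,T^*]$ onto $[0,T]$.
Define
\[
F(\tau,X)=\frac{V(t,X)}X,\qquad\lambda(\tau)=V(t,0),\qquad n(\tau)=\nu(t).
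\]
Since $dt/d\tau=n$, equation (\ref{eqF}) follows from (\ref{eqV}) and
(\ref{QB}). Also $n'=\frac{\pi^2}6\lambda^2n$. This gives (\ref{n}) and, by
Proposition \ref{P3}, equation (\ref{eqn}).

The continuity statements, (\ref{init}) and (\ref{Ftau}) follow from Theorem
\ref{T2}. To get (\ref{asym}), apply (\ref{Vb}) to
$V(t,\cdot)-V(t,0)\varphi$. This function vanishes at the origin, and the norm
of its derivative is bounded uniformly in $t$.

Finally, by (\ref{Ftau}) and $q\ge2$, the function $(X^{1/2}+X^{3/2})|F_\tau|$
is dominated by an integrable function of $X$. We may differentiate under the
integrals in (\ref{cons}). The first identity then follows from (\ref{eqF}) and
(\ref{eqn}), and the second from (\ref{eqF}) and Proposition \ref{P3}.\qed

\section{Appendix}

\subsection{Deduction of (\ref{diff}).}
Fix $X>0$ and let $H(Y)=k(|X-Y|)-k(X+Y)$. We have
\[
|k(Z)|\le C\min(Z^{-1},Z^{-2}),\qquad
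\Big|\int_X^Y|V'(a)|\,da\Big|\le C\min(1,|X-Y|),
\]
with $C$ depending on $V$ and $X$. So the right hand side of (\ref{diff})
converges absolutely, and by Fubini's Theorem it equals
\[
\int_X^\infty V'(a)\int_a^\infty H(Y)\,dY\,da
-\int_0^XV'(a)\int_0^aH(Y)\,dY\,da.
\]
Since $\int_a^\infty H=G_k(X,a)$ for $a>X$, and $-\int_0^aH=G_k(X,a)$ for $a<X$,
this is $I(V',k)(X)$.

\subsection{Deduction of (\ref{QB}).}
Besides (\ref{id1}), substituting $V=Xf$ also gives
\begin{equation}\label{id2}
x\,\kappa(x,y)=f(y)\big(V(x)-V(x+y)\big)+f(x+y)\big(V(y)-V(x)\big).
\end{equation}
From (\ref{id1}) and the symmetry $Y\leftrightarrow X-Y$,
\[
X\int_0^X\kappa(Y,X-Y)\,dY=2\int_0^X\big(V(Y)-V(X)\big)f(X-Y)\,dY.
\]
From (\ref{id2}),
\begin{align*}
-2X\int_0^\infty\kappa(X,Y)\,dY&=2\int_X^\infty\big(V(Y)-V(X)\big)f(Y-X)\,dY\\
&\quad-2\int_0^\infty\big(V(Y)-V(X)\big)f(X+Y)\,dY.
\end{align*}
All these integrals converge absolutely, by the bounds of the previous
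subsection. Adding the two identities and using (\ref{diff}) with $\e=0$, we get
$X^{3/2}\Q(f,f)=2I(V',f)$, which is (\ref{QB}).

\end{document}
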